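\documentclass{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\val}{\mathrm{val}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{coro}[theorem]{Corollary}

\allowdisplaybreaks

\title{A $0.638$-Approximation for the Generalized Assignment Problem\\ via Liquidization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a deterministic polynomial-time $0.638$-approximation for the maximum generalized assignment problem (GAP), relative to its configuration LP. The best previous ratio, due to Feige and Vondr\'ak in 2006, exceeds $1-1/e\approx 0.632$ by a constant usually quoted as $10^{-180}$.

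The main ingredient is a rounding algorithm that performs well precisely when independent rounding performs badly. For every bin, we multiply its fractional assignment by six, cut the result into Shmoys--Tardos groups, and pack the groups fractionally into $33/4$ identical copies of the bin, with no group appearing twice in one copy. Each bin then selects one copy, and a single bipartite matching fills the selected groups. Our construction of the packing resembles the liquidization technique that Feng, Hu and Li developed for Nash social welfare.
\end{abstract}

\section{Introduction}

In the \emph{maximum generalized assignment problem (GAP)}, we are given a set $N$ of bins of unit capacity and a set $M$ of items. If item $j$ is placed in bin $i$, it has size $s_{ij}$ and earns value $v_{ij}$. We need to choose disjoint sets $S_i\subseteq M$, $i\in N$, so as to maximize
\begin{align*}
    \sum_{i\in N}\sum_{j\in S_i}v_{ij}\qquad\text{subject to}\qquad \sum_{j\in S_i}s_{ij}\le 1\quad\text{for every } i\in N.
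\end{align*}

GAP is one of the basic allocation problems of combinatorial optimization. It contains knapsack, multiple knapsack and maximum-weight bipartite matching, and it is the packing counterpart of scheduling on unrelated machines. Chekuri and Khanna~\cite{CK05} showed that it is APX-hard, and Chakrabarty and Goel~\cite{CG10} proved that it is NP-hard to achieve any constant ratio above $10/11$.

The first constant ratio was $1/2$. As observed in~\cite{CK05}, it follows from the rounding algorithm of Shmoys and Tardos~\cite{ST93}, which overfills each bin by at most one item. Fleischer, Goemans, Mirrokni and Sviridenko~\cite{FGMS11} raised the ratio to $1-1/e$. They solve the configuration LP, let every bin sample a configuration independently, and give each item to the bin that values it most among those that sampled it.

Feige and Vondr\'ak~\cite{FV06} then proved that $1-1/e$ is not the right answer, by rounding the same LP within $1-1/e+\epsilon_0$ for an absolute constant $\epsilon_0>0$. Their gain is extremely small: the value usually quoted is $\epsilon_0\approx 10^{-180}$. They also gave an instance whose optimum is only $4/5$ of the LP value. To our knowledge, their ratio has remained the best known, and it has been open for twenty years to improve on $1-1/e$ by a non-negligible amount.

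\subsection{Our Results}

We obtain such an improvement with a new rounding algorithm for the configuration LP, which is defined in Section~\ref{sec:LP}.

\begin{theorem}
    \label{thm:rounding}
    There is a deterministic polynomial-time algorithm that, given a solution $(x,y)$ to \eqref{LP}, outputs a feasible assignment whose value is at least $0.6381$ times the value of $(x,y)$.
\end{theorem}

The LP can be solved within a factor of $1-10^{-4}$ (Lemma~\ref{lemma:solve}), and $0.6381\cdot(1-10^{-4})>0.638$. Thus we have

\begin{coro}
    GAP admits a deterministic polynomial-time $0.638$-approximation. On every instance, the optimum is at least $0.6381$ times the value of \eqref{LP}.
\end{coro}

We do not determine the exact integrality gap or the best possible ratio, and we do not expect $0.638$ to be tight.

The rounding algorithm rests on a statement about bin packing. It compares the fractional relaxation in which a bin may hold several copies of one object with the relaxation in which it may not.

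\begin{definition}
    \label{def:cover}
    Let $1\ge a_1\ge a_2\ge\dots\ge a_r\ge 0$ be sizes. A \emph{pattern} is a possibly empty set $P\subseteq[r]$ with $a(P):=\sum_{t\in P}a_t\le 1$. A \emph{cover of weight $K$} gives every pattern $P$ a weight $w_P\ge0$ such that
    \begin{align*}
        \sum_P w_P=K,\qquad\text{and}\qquad \sum_{P\ni t}w_P=1\quad\text{for every }t\in[r].
    \end{align*}
    A \emph{multi-cover of weight $K$} is defined in the same way, except that it uses finitely many multisets of total size at most $1$, and indices are counted with multiplicity.
\end{definition}

\begin{theorem}
    \label{thm:packing}
    If the sizes $a_1,\dots,a_r$ have a multi-cover of weight $6$, then they have a cover of weight $29/4$. Such a cover can be computed from the sizes in polynomial time.
\end{theorem}

\subsection{Overview of Our Techniques}

Let $x_{ij}$ be the fraction of item $j$ that the LP assigns to bin $i$. For this overview, suppose that $j$ is fully assigned and has the same value in all bins, and let $Q:=\sum_i x_{ij}^2$. Independent rounding assigns $j$ with probability at least $1-\frac1e+\frac{Q}{2e}$. So the difficult case is the one where every item is spread thinly over many bins, an observation that also underlies~\cite{FV06}. We design a second algorithm whose guarantee is about $0.701-1.917\,Q$. The better of the two guarantees is always above $0.638$.

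Our construction resembles the treatment of Shmoys--Tardos rounding by Feng, Hu and Li~\cite{FHL26}. They replace one agent by many identical copies, as in~\cite{FL24}, and keep only the largest unit of the agent's fractional items solid. Everything else is \emph{liquidized}, that is, broken into small pieces that can be poured into the copies. They use this picture to define and analyze a relaxation. We borrow their term, and a similar picture appears inside our algorithm.

For each bin $i$, we cut the vector $6x_i$ into unit groups in order of size. A group will receive at most one item, so it needs only as much space as its largest item. We pack the groups fractionally into $33/4$ copies of the bin, and the bin selects one copy at random. Then bin $i$ requests a fraction $Z_{ij}$ of item $j$, where
\begin{align*}
    \E[Z_{ij}]=\frac{8}{11}x_{ij}\qquad\text{and}\qquad 0\le Z_{ij}\le 6x_{ij}.
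\end{align*}
In independent rounding a request is $0$ or $1$, however small $x_{ij}$ is. Here it is proportional to $x_{ij}$. So the total request for an item has variance $O(Q)$, and little is lost to contention when $Q$ is small. The requests that survive form a fractional matching between groups and items, which can be rounded without loss.

It remains to pack the groups. The first group gets a copy of its own. The LP solution packs the other groups into six copies, but it may put the same group into one copy many times, and this would destroy the bound $Z_{ij}\le 6x_{ij}$. Theorem~\ref{thm:packing} removes the repetitions at the cost of $5/4$ additional copies. A group of size above $1/9$ is \emph{solid}. We liquidize each of its occurrences over a short window of consecutive groups, and then reassemble the pieces into sets without repetitions. The remaining groups are \emph{liquid}, and we pour them one at a time into the space that is left.

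\subsection{Other Related Work}

When sizes and values do not depend on the bin and only the capacities differ, GAP becomes the multiple knapsack problem, which has a PTAS~\cite{CK05}. The ratio $1-1/e$ for general GAP can also be approached through submodular maximization under a matroid constraint~\cite{CCPV11}. For two neighboring problems, the natural rounding barrier has been passed by a small constant using the configuration LP: Kalaitzis~\cite{Kal16} passed $3/4$ for maximum budgeted allocation, and Viswanathan~\cite{Vis26} passed $e^{1/e}$ for Nash social welfare.

Charging each group to the preceding one is the linear grouping argument of Fernandez de la Vega and Lueker~\cite{FL81}. Our windows grow as sizes shrink, as in the geometric grouping of Karmarkar and Karp~\cite{KK82}. Grouping according to a fractional solution was used for multiple knapsack constraints by Fairstein, Kulik and Shachnai~\cite{FKS21}. In the cutting stock literature, patterns that do not exceed the available number of copies of an object are called \emph{proper}~\cite{NST99}.

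\paragraph{Organization}
Section~\ref{sec:prelim} defines the LP and recalls the two known rounding procedures that we build on. Section~\ref{sec:algorithm} describes our algorithm. Section~\ref{sec:analysis} analyzes it and proves Theorem~\ref{thm:rounding}, assuming Theorem~\ref{thm:packing}. Section~\ref{sec:packing} proves Theorem~\ref{thm:packing}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Problem Definition and the Configuration LP}
\label{sec:LP}

All sizes and values are non-negative rationals. Let $E\subseteq N\times M$ be the set of pairs $ij$ with $s_{ij}\le 1$, and let $M_i:=\{j: ij\in E\}$ and $N_j:=\{i: ij\in E\}$. A \emph{configuration} of bin $i$ is a set $S\subseteq M_i$ with $\sum_{j\in S}s_{ij}\le1$. The configuration LP has a variable $y_{i,S}$ for every bin $i$ and every configuration $S$ of $i$:
\begin{align}
    \max\qquad \sum_{ij\in E}v_{ij}x_{ij}\tag{Conf-LP}\label{LP}
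\end{align}\vspace*{-12pt}
\begin{align*}
    x_{ij}=\sum_{S\ni j}y_{i,S},\ \forall ij\in E;\qquad
    \sum_S y_{i,S}=1,\ \forall i\in N;\qquad
    \sum_{i\in N_j}x_{ij}\le 1,\ \forall j\in M;\qquad y\ge 0.
\end{align*}
A solution is given by listing its non-zero variables. We view $y_i:=(y_{i,S})_S$ as a distribution over configurations, with marginals $x_i:=(x_{ij})_{j\in M_i}$.

\begin{lemma}[\cite{FGMS11}]
    \label{lemma:solve}
    For every constant $\epsilon>0$, a solution to \eqref{LP} whose value is at least $1-\epsilon$ times the LP optimum can be computed in deterministic polynomial time.
\end{lemma}

\subsection{Requests and the Independent Rounding Algorithm of \cite{FGMS11}}
\label{sec:independent}

We call $Z\in\R_{\ge0}^E$ a \emph{request vector}. For an item $j$ and a threshold $\tau\ge 0$, let $N_j(\tau):=\{i\in N_j: v_{ij}>\tau\}$ and $Z(j,\tau):=\sum_{i\in N_j(\tau)}Z_{ij}$. Define
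\begin{align*}
    \val(Z):=\sum_{j\in M}\int_0^\infty\min\{1,Z(j,\tau)\}\,d\tau .
\end{align*}
Suppose each item $j$ grants its requests in non-increasing order of $v_{ij}$, stopping as soon as it has granted a total of $1$. The vector $Z'\le Z$ of granted amounts satisfies $Z'(j,\tau)=\min\{1,Z(j,\tau)\}$ for all $j$ and $\tau$. Hence
\begin{align}
    \sum_{i\in N_j}Z'_{ij}\le 1\quad\text{for every }j\in M,\qquad\text{and}\qquad \sum_{ij\in E}v_{ij}Z'_{ij}=\val(Z).\label{equ:granted}
\end{align}
In this notation, the value of an LP solution $(x,y)$ is $\sum_j\int_0^\infty x(j,\tau)\,d\tau$.

In \emph{independent rounding}, every bin $i$ independently samples a configuration from $y_i$ and requests each of its items in full. Every requested item goes to a requesting bin of highest value. The resulting assignment is feasible, and its expected value is
\begin{align}
    V_1:=\sum_{j\in M}\int_0^\infty\Big(1-\prod_{i\in N_j(\tau)}(1-x_{ij})\Big)d\tau.\label{equ:V1}
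\end{align}

\subsection{The Groups of \cite{ST93}}
\label{sec:groups}

We apply the grouping of Shmoys and Tardos to $6x_i$ instead of $x_i$. Bins with $x_i=0$ are left empty and ignored from now on. For a bin $i$, sort the items with $x_{ij}>0$ in non-increasing order of $s_{ij}$. Lay them out as consecutive intervals starting at $0$, where item $j$ has length $6x_{ij}$. Let $q_i:=\lceil 6\sum_{j}x_{ij}\rceil$. For $t\in[q_i]$, let $z^{i,t}_j$ be the length of the part of $j$'s interval that lies in $[t-1,t]$, with $z^{i,t}_j=0$ if $x_{ij}=0$. We call the vector $z^{i,t}$ the $t$-th \emph{group} of bin $i$, and we define its size as
\begin{align*}
    \sigma_{i,t}:=\max\{s_{ij}: z^{i,t}_j>0\}.
\end{align*}
The following properties are immediate.
\begin{itemize}
    \item[(G1)] $\sum_{t\in[q_i]}z^{i,t}=6x_i$.
    \item[(G2)] $|z^{i,t}|_1\le 1$ for every $t$, with equality if $t<q_i$.
    \item[(G3)] If $t<q_i$ and $z^{i,t}_j>0$, then $s_{ij}\ge\sigma_{i,t+1}$.
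\end{itemize}

\begin{lemma}
    \label{lemma:matching}
    For every bin $i$, let $P_i\subseteq[q_i]$ satisfy $\sum_{t\in P_i}\sigma_{i,t}\le 1$, and let $Z_{ij}:=\sum_{t\in P_i}z^{i,t}_j$. Then a feasible assignment of value at least $\val(Z)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
    Build a bipartite graph between the pairs $(i,t)$ with $t\in P_i$ and the items. Join $(i,t)$ to $j$ by an edge of weight $v_{ij}$ if $z^{i,t}_j>0$. Every matching gives a feasible assignment, as the item matched to $(i,t)$ has size at most $\sigma_{i,t}$.

    Let $Z'$ be as in \eqref{equ:granted}, and put the fraction $z^{i,t}_jZ'_{ij}/Z_{ij}$ on the edge between $(i,t)$ and $j$. By (G2) and \eqref{equ:granted}, this is a fractional matching of weight $\val(Z)$. The bipartite matching polytope is integral, so a maximum-weight matching has at least this weight.
\end{proof}

\section{The Rounding Algorithm}
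\label{sec:algorithm}

We first pack the groups of one bin into identical copies of that bin.

\begin{lemma}
    \label{lemma:copies}
    For every bin $i$, the sizes $\sigma_{i,1},\dots,\sigma_{i,q_i}$ have a cover $w^i$ of weight $33/4$, and it can be computed in polynomial time.
\end{lemma}
\begin{proof}
    Let $r:=q_i-1$ and $a_t:=\sigma_{i,t+1}$ for $t\in[r]$. Sample a configuration $S$ from $y_i$, and give each $j\in S$ the label $t\in[q_i]$ with probability $z^{i,t}_j/(6x_{ij})$. These probabilities sum to $1$ by (G1). Let $T$ be the multiset of the labels other than $q_i$.

    By (G3), an item with label $t\in[r]$ has size at least $a_t$. Thus we always have $a(T)\le\sum_{j\in S}s_{ij}\le 1$. By (G2), the expected multiplicity of any $t\in[r]$ in $T$ is
    \begin{align*}
        \sum_{j:\,x_{ij}>0}x_{ij}\cdot\frac{z^{i,t}_j}{6x_{ij}}=\frac16.
    \end{align*}
    So the distribution of $T$, multiplied by $6$, is a multi-cover of weight $6$ for $a_1,\dots,a_r$. Theorem~\ref{thm:packing} now gives a cover of weight $29/4$ for the groups $2,\dots,q_i$. We add the pattern consisting of group $1$ alone, with weight $1$.
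\end{proof}

Our second rounding procedure, which we call \emph{group rounding}, has two steps.
\begin{enumerate}
    \item Every bin $i$ independently selects a pattern $P_i\subseteq[q_i]$, with $\Pr[P_i=P]=\frac{4}{33}w^i_P$.
    \item Apply Lemma~\ref{lemma:matching} to the patterns $(P_i)_{i\in N}$.
\end{enumerate}
The final algorithm runs both independent rounding and group rounding, and returns the better assignment. We analyze the two procedures in their randomized forms and remove the randomness at the end.

\section{Analysis of the Rounding Algorithm: Proof of Theorem~\ref{thm:rounding}}
\label{sec:analysis}

Let $Z$ be the random request vector of group rounding, as defined in Lemma~\ref{lemma:matching}. Every group of bin $i$ lies in $P_i$ with probability exactly $4/33$. By (G1), we have $0\le Z_{ij}\le 6x_{ij}$ and $\E[Z_{ij}]=\frac{8}{11}x_{ij}$. Therefore,
\begin{align}
    \Var[Z_{ij}]\le 6x_{ij}\E[Z_{ij}]-\E[Z_{ij}]^2=\frac{8}{11}\cdot\frac{58}{11}\,x_{ij}^2=\frac{464}{121}\,x_{ij}^2.\label{equ:variance}
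\end{align}
Moreover, the requests of different bins are independent.

For now, fix an item $j$ and a threshold $\tau$ such that $X:=x(j,\tau)>0$. The LP constraints give $X\le1$. Let
\begin{align*}
    \xi_i:=\frac{x_{ij}}{X}\quad\text{for } i\in N_j(\tau),\qquad\text{and}\qquad Q:=\sum_{i\in N_j(\tau)}\xi_i^2.
\end{align*}
Then $\sum_i\xi_i=1$ and $Q\in(0,1]$. In the next two lemmas, $i$ ranges over $N_j(\tau)$.

\paragraph{Independent Rounding Gains When $Q$ Is Large} We first bound the integrand of \eqref{equ:V1}.

\begin{lemma}
    \label{lemma:independent}
    $\displaystyle 1-\prod_i(1-x_{ij})\ge X\Big(1-\frac1e+\frac{Q}{2e}\Big)$.
\end{lemma}
\begin{proof}
    The function $\theta\mapsto\prod_i(1-\theta\xi_i)$ is convex on $[0,1]$, since its second derivative is a sum of non-negative terms. Comparing its value at $X$ with its values at $0$ and $1$ gives
    \begin{align*}
        1-\prod_i(1-x_{ij})\ge X\Big(1-\prod_i(1-\xi_i)\Big).
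    \end{align*}
    It remains to show $\prod_i(1-\xi_i)\le\frac1e\big(1-\frac Q2\big)$. This is clear if some $\xi_i$ equals $1$, so assume otherwise. Jensen's inequality with weights $\xi_i$ gives $\sum_i\xi_i^{k+1}\ge Q^k$ for every $k\ge1$. Using also $k+1\le k2^k$, we obtain
    \begin{align*}
        \sum_i\ln(1-\xi_i)=-1-\sum_{k\ge1}\frac{\sum_i\xi_i^{k+1}}{k+1}\le-1-\sum_{k\ge1}\frac{(Q/2)^k}{k}=-1+\ln\Big(1-\frac Q2\Big).
    \end{align*}
    Exponentiating proves the lemma.
\end{proof}

\paragraph{Group Rounding Gains When $Q$ Is Small} Consider the quadratic function
\begin{align*}
    \varphi(L):=L-\frac12\Big(L-\frac12\Big)^2=1-\frac12\Big(L-\frac32\Big)^2.
\end{align*}
Its two forms show that $\varphi(L)\le\min\{1,L\}$ for every real $L$. Define
\begin{align*}
    \psi(j,\tau):=X\cdot\varphi\Big(\frac{Z(j,\tau)}{X}\Big).
\end{align*}

\begin{lemma}
    \label{lemma:group}
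    We always have $\psi(j,\tau)\le\min\{1,Z(j,\tau)\}$. Moreover, $\displaystyle\E[\psi(j,\tau)]\ge X\Big(\frac{679}{968}-\frac{232}{121}Q\Big)$.
\end{lemma}
\begin{proof}
    The first claim holds because $\psi(j,\tau)\le\min\{X,Z(j,\tau)\}$ and $X\le 1$. For the second, let $L:=Z(j,\tau)/X$. Then $\E[L]=\frac8{11}$, and $\Var[L]\le\frac{464}{121}Q$ by \eqref{equ:variance} and independence. Hence
    \begin{align*}
        \E[\varphi(L)]=1-\frac12\Big(\frac{8}{11}-\frac32\Big)^2-\frac12\Var[L]\ge\frac{679}{968}-\frac{232}{121}Q,
    \end{align*}
    and we multiply both sides by $X$.
\end{proof}

\paragraph{Combining the Two Bounds} Give Lemma~\ref{lemma:independent} the weight $\frac{21}{23}$ and Lemma~\ref{lemma:group} the weight $\frac{2}{23}$. The coefficient of $XQ$ in the sum is $\frac1{23}\big(\frac{21}{2e}-\frac{464}{121}\big)$. It is positive, as $\frac{21}{2e}>3.86$ and $\frac{464}{121}<3.84$. So,
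\begin{align}
    \frac{21}{23}\Big(1-\prod_{i\in N_j(\tau)}(1-x_{ij})\Big)+\frac{2}{23}\E[\psi(j,\tau)]
    \ge\left(\frac{21}{23}\Big(1-\frac1e\Big)+\frac{2}{23}\cdot\frac{679}{968}\right)X\ge0.6381\,X.\label{equ:combined}
\end{align}
If $x(j,\tau)=0$, we set $\psi(j,\tau):=0$, and \eqref{equ:combined} holds trivially.

Now let $\Psi:=\sum_j\int_0^\infty\psi(j,\tau)\,d\tau$ and $V_2:=\E[\Psi]$. By Lemmas~\ref{lemma:matching} and~\ref{lemma:group}, group rounding always returns an assignment of value at least $\val(Z)\ge\Psi$. Integrating \eqref{equ:combined} over $\tau$ and summing over $j$ gives
\begin{align*}
    \max\{V_1,V_2\}\ge\frac{21}{23}V_1+\frac{2}{23}V_2\ge0.6381\sum_{ij\in E}v_{ij}x_{ij}.
\end{align*}

\paragraph{Removing the Randomness} In both procedures, every bin makes one independent choice from an explicit list of polynomial length. For each item $j$, there are at most $|N|$ distinct non-empty sets $N_j(\tau)$, so all the integrals are sums with polynomially many terms.

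Suppose the choices of some bins have been fixed. The conditional expected value of independent rounding is given by \eqref{equ:V1}, with $x_{ij}$ replaced by $0$ or $1$ for the fixed bins. The conditional expectation of $\Psi$ is determined by the conditional means and variances of the $Z_{ij}$, because $\varphi$ is quadratic. Both can be computed exactly in polynomial time. So the method of conditional expectations finds configurations that give value at least $V_1$, and patterns for which $\Psi\ge V_2$. This proves Theorem~\ref{thm:rounding}.

\section{Removing Repetitions via Liquidization: Proof of Theorem~\ref{thm:packing}}
\label{sec:packing}

Fix sizes $1\ge a_1\ge\dots\ge a_r\ge0$ and a multi-cover $(w_T)_T$ of weight $6$. We call an index $t$ \emph{solid} if $a_t>1/9$, and \emph{liquid} otherwise. We call it \emph{big} if $a_t>1/2$. Every multiset in the multi-cover has size at most $1$, and so contains at most one occurrence of a big index. Therefore,
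\begin{align}
    \sum_{t\in[r]}a_t\le6,\qquad\text{and there are at most $6$ big indices.}\label{equ:volume}
\end{align}
The solid indices form a prefix $[r_0]$. We cover this prefix first, and then add the liquid indices without increasing the weight.

\subsection{Covering the Solid Indices}

\begin{lemma}
    \label{lemma:solid}
    The sizes $a_1,\dots,a_{r_0}$ have a cover of weight $29/4$.
\end{lemma}
\begin{proof}
    Let $b$ be the first index with $a_b\le1/2$, and $c$ the first index with $a_c\le2/9$. Either one is $r+1$ if no such index exists. Then $b\le c\le r_0+1$. The \emph{window} of a solid index $t$ is $\{t,t+1,\dots,t+k_t-1\}$, where
    \begin{align*}
        k_t:=\begin{cases}
            1&\text{if } t<b,\\
            4&\text{if } b\le t<c,\\
            8&\text{if } c\le t\le r_0.
        \end{cases}
    \end{align*}
    A window may extend beyond $r_0$.

    \medskip\noindent\textbf{Liquidizing a multiset.}
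    Take a multiset $T$ of the multi-cover and delete its liquid indices. We \emph{liquidize} each remaining occurrence of an index $t$: we split it into $k_t$ equal pieces, and send one piece to each integer in the window of $t$.

    We claim that every integer $\ell$ receives a total of at most $1$. If $\ell<b$, then $\ell$ receives only from big indices, and $T$ has at most one occurrence of a big index. If $\ell\ge b$, then $\ell$ receives nothing from big indices. Let $p_4$ and $p_8$ be the numbers of occurrences in $T$ with windows of length $4$ and $8$. These occurrences have sizes strictly above $2/9$ and $1/9$, respectively. So $2p_4+p_8<9$, that is, $2p_4+p_8\le8$. Thus $\ell$ receives at most $p_4/4+p_8/8\le1$, which proves the claim.

    The pieces therefore form a fractional matching between the occurrences in $T$ and the integers. Write it as a convex combination of integral matchings. For each of these matchings, let $P$ be the set of matched integers that lie in $[r_0]$. An occurrence of $t$ can only be matched to an integer $\ell\ge t$, so $a(P)\le a(T)\le1$ and $P$ is a pattern. We add $P$ with weight $w_T$ times the coefficient of its matching.

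    Doing this for every $T$ produces patterns of total weight $6$. The multi-cover covers every index exactly once, so these patterns cover each $\ell\in[r_0]$ to the extent
    \begin{align*}
        \gamma_\ell:=\sum_{t:\ t\le\ell<t+k_t}\frac1{k_t}.
    \end{align*}

    \medskip\noindent\textbf{Filling the deficit.}
    For $\ell<b$ we have $\gamma_\ell=1$. Now fix $\ell$ with $b\le\ell\le r_0$. For integers $k,g\ge1$, let
    \begin{align*}
        F_k(g):=\frac1k\,\big|\{t\ge g:\ t\le\ell<t+k\}\big|=\min\Big\{1,\frac{\max\{0,\ell-g+1\}}{k}\Big\}.
    \end{align*}
    The indices $t$ with $b\le t<c$ contribute $F_4(b)-F_4(c)$ to $\gamma_\ell$, and those with $t\ge c$ contribute $F_8(c)$. Hence
    \begin{align}
        1-\gamma_\ell=\big(1-F_4(b)\big)+\big(F_4(c)-F_8(c)\big).\label{equ:deficit}
    \end{align}

    The first term on the right of \eqref{equ:deficit} equals $\frac34,\frac24,\frac14$ for $\ell=b,b+1,b+2$, and is $0$ for larger $\ell$. This is exactly the coverage given by
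    \begin{align*}
        \{b,b+1\}\text{ with weight }\tfrac12,\qquad\text{and}\qquad\{b,b+2\}\text{ with weight }\tfrac14.
    \end{align*}
    The second term equals $\frac18,\frac28,\frac38,\frac48,\frac38,\frac28,\frac18$ for $\ell=c,\dots,c+6$, and is $0$ otherwise. This is exactly the coverage given by the four sets
    \begin{align*}
        \{g,g+1,g+2,g+3\},\quad g\in\{c,c+1,c+2,c+3\},\qquad\text{each with weight }\tfrac18.
    \end{align*}
    We intersect these six sets with $[r_0]$ and add them. They are patterns, since $2\cdot\frac12\le1$ and $4\cdot\frac29\le1$. Now every solid index is covered exactly once, and the total weight is $6+\frac34+\frac12=\frac{29}4$.
\end{proof}

\subsection{Pouring the Liquid Indices}

A liquid index must be added to patterns of total weight $1$, at most once in each. So it is not enough to have a large total amount of free space. The space must also be spread over enough patterns, and the next lemma spreads it when necessary.

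\begin{lemma}
    \label{lemma:liquid}
    Let $\ell$ be a liquid index. If $a_1,\dots,a_{\ell-1}$ have a cover of weight $29/4$, then so do $a_1,\dots,a_\ell$.
\end{lemma}
\begin{proof}
    Let $w$ be the given cover. Call a pattern $P$ \emph{open} if $a(P)+a_\ell\le1$, and \emph{closed} otherwise. Call it \emph{light} if $a(P)+a_\ell\le1/2$. Let $W$ and $W'$ be the total weights of the open and of the light patterns. If $W\ge1$, we add $\ell$ to open patterns of total weight exactly $1$, splitting the weight of one pattern if needed, and we are done.

    Suppose $W<1$. A closed pattern has size above $1-a_\ell\ge\frac89$. An open pattern that is not light satisfies $a(P)+a_\ell>\frac12>\frac49$. By \eqref{equ:volume} and $W<1$,
    \begin{align*}
        6\ge\sum_Pw_P\,a(P)+a_\ell
        &\ge\sum_{P\text{ open}}w_P\big(a(P)+a_\ell\big)+\sum_{P\text{ closed}}w_P\,a(P)\\
        &\ge\frac49(W-W')+\frac89\Big(\frac{29}4-W\Big)=\frac{58}9-\frac49(W+W').
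    \end{align*}
    This gives $W'\ge1-W$. Also by \eqref{equ:volume}, the patterns containing a big index have total weight at most $6$. So the closed patterns without a big index have total weight at least $\frac{29}4-W-6>1-W$.

    Therefore, after splitting weights, we can pair light patterns of total weight $1-W$ with closed patterns that have no big index, so that the two patterns in each pair have equal weight. Consider a pair consisting of a light $P'$ and a closed $P$. Since $a(P)>a(P')$, there is an index $t\in P\setminus P'$. We move $t$ from $P$ to $P'$. The pattern $P\setminus\{t\}$ is open because $a_t\ge a_\ell$. The set $P'\cup\{t\}$ is an open pattern because $P'$ is light and $a_t\le1/2$.

    These moves preserve the total weight and the coverage of every index. They raise the weight of the open patterns to $W+(1-W)=1$, and so we can add $\ell$ as before.
\end{proof}

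Applying Lemma~\ref{lemma:solid}, and then Lemma~\ref{lemma:liquid} for $\ell=r_0+1,\dots,r$, gives a cover of weight $29/4$ for all the sizes.

\paragraph{Running Time} By \eqref{equ:volume} there are fewer than $54$ solid indices. So a cover as in Lemma~\ref{lemma:solid} can be found by solving a linear program of constant size. The proof of Lemma~\ref{lemma:liquid} is an algorithm whose running time is polynomial in the length of the description of the sizes and of the current cover.

After each application of that lemma, we replace the cover by a basic feasible solution of the equations in Definition~\ref{def:cover}, restricted to the patterns in its support. There are at most $r+1$ equations, with coefficients in $\{0,1\}$ and right-hand sides in $\{1,29/4\}$. So the new cover uses at most $r+1$ patterns, and its weights have bit length polynomial in $r$. The whole construction thus takes polynomial time, which completes the proof of Theorem~\ref{thm:packing}.

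\begin{thebibliography}{99}

\bibitem{CCPV11}
G.~Calinescu, C.~Chekuri, M.~P\'al and J.~Vondr\'ak.
Maximizing a monotone submodular function subject to a matroid constraint.
\emph{SIAM Journal on Computing}, 40(6), 2011.

\bibitem{CG10}
D.~Chakrabarty and G.~Goel.
On the approximability of budgeted allocations and improved lower bounds for submodular welfare maximization and GAP.
\emph{SIAM Journal on Computing}, 39(6), 2010.

\bibitem{CK05}
C.~Chekuri and S.~Khanna.
A polynomial time approximation scheme for the multiple knapsack problem.
\emph{SIAM Journal on Computing}, 35(3), 2005.

\bibitem{FKS21}
Y.~Fairstein, A.~Kulik and H.~Shachnai.
Modular and submodular optimization with multiple knapsack constraints via fractional grouping.
In \emph{ESA}, 2021.

\bibitem{FV06}
U.~Feige and J.~Vondr\'ak.
Approximation algorithms for allocation problems: Improving the factor of $1-1/e$.
In \emph{FOCS}, 2006.

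\bibitem{FHL26}
Y.~Feng, W.~Hu and S.~Li.
New convex programming technique for Nash social welfare and scheduling.
arXiv:2604.24120, 2026.

\bibitem{FL24}
Y.~Feng and S.~Li.
A note on approximating weighted Nash social welfare with additive valuations.
In \emph{ICALP}, 2024.

\bibitem{FL81}
W.~Fernandez de la Vega and G.~S. Lueker.
Bin packing can be solved within $1+\epsilon$ in linear time.
\emph{Combinatorica}, 1(4), 1981.

\bibitem{FGMS11}
L.~Fleischer, M.~X. Goemans, V.~S. Mirrokni and M.~Sviridenko.
Tight approximation algorithms for maximum separable assignment problems.
\emph{Mathematics of Operations Research}, 36(3), 2011. Preliminary version in \emph{SODA}, 2006.

\bibitem{Kal16}
C.~Kalaitzis.
An improved approximation guarantee for the maximum budgeted allocation problem.
In \emph{SODA}, 2016.

\bibitem{KK82}
N.~Karmarkar and R.~M. Karp.
An efficient approximation scheme for the one-dimensional bin-packing problem.
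In \emph{FOCS}, 1982.

\bibitem{NST99}
C.~Nitsche, G.~Scheithauer and J.~Terno.
Tighter relaxations for the cutting stock problem.
\emph{European Journal of Operational Research}, 112(3), 1999.

\bibitem{ST93}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming}, 62, 1993.

\bibitem{Vis26}
V.~Viswanathan.
A better-than-$e^{1/e}$ approximation algorithm for Nash social welfare under additive valuations.
arXiv:2607.13340, 2026.

\end{thebibliography}

\end{document}
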